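\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\newcommand{\uloc}{\mathrm{ul}}

\title[Damped Euler--Riesz equations with large density variations]{The pressureless damped Euler--Riesz equations with large density variations}
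\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove global existence and uniqueness for the pressureless damped Euler--Riesz equations in $\R^d$ or $\T^d$, for all $d\ge1$ and $d-2<\alpha<d$, without assuming that the density is close to a constant. The initial density may range over any interval $[K^{-1},K]$ and the energy may be arbitrarily large. Only the gradients of the data have to be small, in a uniformly local norm and in terms of $K$. Consequently, every datum away from vacuum generates a global solution once the damping exceeds a threshold which, for fixed $K$, is linear in the norm of the datum. We also lower the required regularity to the level at which the velocity is Lipschitz and the density is merely H\"older continuous. The solutions converge to equilibrium, exponentially on the torus and, under a low-frequency assumption, algebraically in the whole space.
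\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global solutions of large amplitude to the pressureless damped Euler--Riesz equations
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\Omega,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\gamma\rho u-\rho\nabla\Lambda^{\alpha-d}(\rho-1),
\end{aligned}
\end{equation}
with initial data $(\rho_0,u_0)$. The unknowns are the density $\rho$ and the velocity $u$. Moreover $\gamma>0$, $\Lambda=(-\Delta)^{1/2}$ and $d-2<\alpha<d$. The domain $\Omega$ is $\R^d$ or a torus $\T^d=(\R/P\Z)^d$ of any period $P\ge1$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$.

The undamped system is the mean-field limit of Newtonian particles with Riesz repulsion \cite{Ser}, and its local theory is due to Choi and Jeong \cite{CJe}. Choi and Jung \cite{CJ} constructed global solutions of \eqref{ER} when $(\rho_0-1,u_0)$ is small in the space $X^m$ defined below, with $m>\frac d2+2$. Chi, Shou and Xu \cite{CSX} extended this to small data in hybrid Besov spaces on $\R^d$, with high frequencies in $\dot B^{d/2+1}_{2,1}\times\dot B^{d/2+1+(d-\alpha)/2}_{2,1}$, and obtained optimal decay rates. In both works $\rho_0$ is Lipschitz and uniformly close to $1$. Without damping and background, global solutions with small density and expanding velocity are constructed in \cite{CJL,DD}.

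Large smooth solutions are known for some damped systems with pressure; see \cite{LY} for the one-dimensional $p$-system. In several dimensions Peng \cite{Peng} treated the isothermal Euler equations with large damping, see also \cite{CTZ}. The isothermal Euler--Poisson system with large damping was recently treated by Choi and Jung \cite{CJ26} on $\T^d$, $2\le d\le4$, and by Peng, Shou and Xu \cite{PSX} on $\R^d$, $d\le5$. In these multi-dimensional problems the principal part of the overdamped equation is the linear heat operator. For \eqref{ER}, the overdamped equation \cite{CJe2} is the fractional porous medium equation \cite{CSV,CV}
\begin{equation}\label{FPM}
\pa_t\rho=\nabla\cdot(\rho\nabla\Lambda^{\alpha-d}(\rho-1)),
\end{equation}
which is quasilinear, and whose drift scales like its diffusion. We are not aware of a global existence result for regular solutions of \eqref{ER} with large density variations. Our aim is to prove one.

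We set
\[
\sigma:=\frac{d-\alpha}2\in(0,1),\qquad b:=1-\sigma,\qquad \beta:=2b\in(0,2),\qquad h:=\rho-1,
\]
and write \eqref{ER} as
\begin{equation}\label{ER2}
\begin{aligned}
&\pa_th+\nabla\cdot(\rho u)=0,\\
&\pa_tu+u\cdot\nabla u=-\gamma u-\nabla\Lambda^{-2\sigma}h,\qquad (h,u)|_{t=0}=(h_0,u_0).
\end{aligned}
\end{equation}
We use the spaces $X^m$ of \cite{CJ}, with real $m$:
\[
\|(h,u)\|_{X^m}^2:=\|h\|_{H^m}^2+\|u\|_{H^{m+\sigma}}^2+\|h\|_{\dot H^{-\sigma}}^2 .
\]
On the torus, $h\in\dot H^{-\sigma}$ includes the condition $\int_{\T^d}h\,dx=0$. Smallness will be measured by
\[
\cN(h,u):=\|(1-\Delta)^{\frac{m-1}2}\nabla h\|_{L^2_\uloc}+\|(1-\Delta)^{\frac{m+\sigma-1}2}\nabla u\|_{L^2_\uloc},\qquad
\|f\|_{L^2_\uloc}:=\sup_{y\in\R^d}\|f\|_{L^2(B(y,1))}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$, $d-2<\alpha<d$, $K\ge1$ and
\[
m>1+\frac\alpha2=\frac d2+b .
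\]
There exist $\e_1,C>0$, depending only on $d,\alpha,m,K$, such that the following holds for all $(h_0,u_0)\in X^m$ with $K^{-1}\le\rho_0\le K$.
\begin{enumerate}
\item[(i)] (Slowly varying data) If $\gamma=1$ and $\cN(h_0,u_0)\le\e_1$, then \eqref{ER2} has a unique solution in $\cC(\R_+;X^m)$. For all $t\ge0$,
\begin{equation}\label{bounds}
\frac1{2K}\le\rho\le2K,\qquad \|\nabla u(t)\|_{L^\infty}\le\frac C{1+t},\qquad \|(h,u)(t)\|_{X^m}\le C\|(h_0,u_0)\|_{X^m}.
\end{equation}
\item[(ii)] (Arbitrary data) If $\gamma\ge C(1+\|h_0\|_{H^m}+\|u_0\|_{H^{m+\sigma}})$, then \eqref{ER2} has a unique solution in $\cC(\R_+;X^m)$, and $\frac1{2K}\le\rho\le2K$.
\end{enumerate}
In both cases, if $(h_0,u_0)\in X^{m'}$ for some $m'>m$, then the solution belongs to $\cC(\R_+;X^{m'})$.
\end{theorem}

Since $\cN(h,u)+\|h\|_{L^\infty}\le C\|(h,u)\|_{X^m}$, part (i) contains \cite[Theorem 1.1]{CJ}. It also covers data far from equilibrium. Let $\bar h,\bar u\in C_c^\infty(\R^d)$ with $\bar h>-1$ and $\int\bar h=0$. The data $h_0=\bar h(x/R)$, $u_0=\kappa R\,\bar u(x/R)$ satisfy $\cN\le C(R^{-1}+\kappa)$ for $R\ge1$, so they are admissible for small $\kappa>0$ and all large $R$. The ratio $\sup\rho_0/\inf\rho_0$, the amplitude of $u_0$ and the energy can thus be as large as we please.

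The idea of the proof is that at time $t$ the solution varies only on a large length scale $L(t)\approx(t+t_0)^{1/\beta}$. Three ranges of frequencies are treated separately.
\begin{itemize}
\item For $|\xi|\gtrsim1$ we use energy estimates localized around particle trajectories. They involve only $\|\nabla u\|_{L^\infty}$ and the $C^b$ seminorm of $\rho$, which explains the gain in regularity.
\item For $|\xi|\le1/L$ the problem is not perturbative. We show that a mollification of $\rho$ solves \eqref{FPM} up to errors integrable in time, and that it obeys a modulus of continuity with H\"older exponent of order $K^{-2}$ which flattens as $L$ grows.
\item For $1/L\le|\xi|\ll1$ a maximum principle for each dyadic block improves this modulus to a $C^{\beta+\mu}$ bound, for some $\mu>0$. That bound controls $\nabla u$ and the errors above.
\end{itemize}
None of these estimates involves a global integral norm, and for this reason $\e_1$ is independent of the energy and of $P$.

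Several ingredients come from earlier work. Density-weighted energies and hypocoercive cross terms were used for this system in \cite{CSX,CJe,CJ}, and our corrected density \eqref{defW} is related to the effective unknowns of \cite{CSX,CJ26}. The method of moduli of continuity is due to Kiselev, Nazarov and Volberg \cite{KNV}. Time-dependent moduli, and the control of a singular drift by the dissipation, appear in \cite{Kis}; see also the nonlinear lower bounds of \cite{CVi}. Do, Kiselev, Ryzhik and Tan \cite{DKRT} applied the method to a one-dimensional system which contains \eqref{FPM}.

\begin{remark}
The condition on $m$ is the one under which $H^{m+\sigma}\subset W^{1,\infty}$. It is lower than that of \cite{CJ} by $1+\sigma$ derivatives, and lower than that of \cite{CSX} by $\sigma$ derivatives. For $m\le\frac d2+1$, the norm assumed small in \cite{CSX} controls both $\cN$ and $\|h_0\|_{L^\infty}$. On the other hand, \cite{CSX} admits some data of infinite energy, which we do not consider. We do not treat vacuum either.
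\end{remark}

Our second result describes the large-time behavior of these solutions. It needs no further smallness.

\begin{theorem}\label{main2}
Let $(h,u)$ be the solution given by Theorem \ref{main} (i).
\begin{enumerate}
\item[(i)] (Whole space case) We have $\|(h,u)(t)\|_{X^m}\to0$ as $t\to\infty$. If in addition $(h_0,u_0)\in\dot H^{-s-\sigma}\times\dot H^{-s}$ for some $0<s<\frac d2$, then
\[
\|(h,u)(t)\|_{X^m}^2\le C(1+t)^{-\frac s{1-\sigma}},
\]
where $C$ may depend on $s$ and on the data.
\item[(ii)] (Periodic case) There exist $C,c>0$, depending only on $d,\alpha,m,K$, such that
\[
\|(h,u)(t)\|_{X^m}\le Ce^{-cP^{-\beta}t}\|(h_0,u_0)\|_{X^m}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $s/(1-\sigma)$ is that of the fractional heat equation, as found in \cite{CSX} for small data. Unless $\alpha=d-1$, it is strictly larger than the algebraic exponent $\min\{\frac s\sigma,\frac{s+2\sigma-1}{1-\sigma}\}$ of \cite[Theorem 1.2]{CJ}. For exponential decay in $\R^d$, see Remark \ref{noexp}. By the scaling \eqref{scal}, Theorem \ref{main2} also applies to the solutions of Theorem \ref{main} (ii), with $C$ depending on $\gamma$ and with the rate $c\gamma^{-1}P^{-\beta}$ on the torus.
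\end{remark}

We write $\|\cdot\|_p$ for the $L^p$ norm, $[f]_\kappa$ for the H\"older seminorm of order $\kappa\in(0,1)$, and $f\approx g$ when $C^{-1}f\le g\le Cf$. We also use
\[
D_t:=\pa_t+u\cdot\nabla,\qquad G:=\nabla u=(\pa_nu_l)_{l,n},\qquad \cT:=-\nabla^2\Lambda^{-2\sigma},\qquad \cB:=\|G\|_\infty+[\rho]_b .
\]
Note that $\operatorname{tr}\cT=\Lambda^\beta$. Except in the proof of Theorem \ref{main} (ii), we take $\gamma=1$.

Section \ref{sec2} contains commutator estimates, two pointwise bounds for $\Lambda^\beta$ and the energy identity. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{main2} in Section \ref{sec4}. Local solutions are constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

From now on $m>\frac d2+b$. A \emph{solution} on $[0,T]$ is a distributional solution $(h,u)\in\cC([0,T];X^m)$ of \eqref{ER2} with $\inf\rho_0>0$. By Sobolev embedding, $\cB\le C\|(h,u)\|_{X^m}$ and $u$ is $C^1$ in $(x,t)$. Hence $D_t\rho=-\rho\nabla\cdot u$ along particle trajectories, and $\inf\rho>0$. When $\Omega=\R^d$, the functions $h,u,G$ tend to zero at infinity, uniformly on $[0,T]$.

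Fix a real radial Schwartz function $\psi$ with $\hat\psi=1$ for $|\xi|\le1$ and $\hat\psi=0$ for $|\xi|\ge2$. For $j\in\Z$ put
\[
\psi_j:=2^{jd}\psi(2^j\cdot),\quad \varphi_j:=\psi_j-\psi_{j-1},\quad S_j:=\psi_j*,\quad \Delta_j:=\varphi_j*,\quad \tilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}.
\]
The spectrum of $\varphi_j$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, where the symbol of $\tilde\Delta_j$ equals $1$. For bounded continuous $f$ and $0<\kappa<1$,
\begin{equation}\label{LP}
[f]_\kappa\approx\sup_{j\in\Z}2^{j\kappa}\|\Delta_jf\|_\infty,\qquad \|\Delta_jf\|_\infty\le C(1+2^j)^{d/2}\|\Delta_jf\|_{L^2_\uloc}.
\end{equation}
The first relation is classical \cite[Chapter 2]{BCD}. The second follows from $\Delta_j=\tilde\Delta_j\Delta_j$ and the Cauchy--Schwarz inequality on unit cubes.

The letter $Y$ denotes $L^2$, or $L^2_\uloc$, or the variant of $L^2_\uloc$ defined with balls of radius $R$. Each of these norms is translation invariant and satisfies $\|fg\|_Y\le\|f\|_\infty\|g\|_Y$ and $\|k*f\|_Y\le\|k\|_1\|f\|_Y$. We set
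\[
h_j:=\Delta_jh,\qquad G_j:=\Delta_jG,\qquad v_j:=\Lambda^\sigma\Delta_ju,\qquad a_j:=\|h_j\|_Y+\|v_j\|_Y .
\]

We begin with the commutators. Let $\delta_zf:=f(\cdot-z)-f$. For a smooth kernel $k$ with $k,(1+|z|)\nabla k\in L^1(\R^d)$, define
\begin{align}
Q_k(u,f)&:=u\cdot\nabla(k*f)+f\,k*\nabla\cdot u-k*\nabla\cdot(fu)=-\int\nabla k(z)\cdot\delta_zu\;\delta_zf\,dz,\label{defQ}\\
\Gamma_k(u,f)&:=u\cdot\nabla(k*f)-k*(u\cdot\nabla f)=-\int k(z)\,\delta_zu\cdot\nabla f(\cdot-z)\,dz.\label{defG}
\end{align}
The identity in \eqref{defQ} is of Constantin--E--Titi type \cite{CET}; it follows by expanding the product and using $\int\nabla k=0$. Integration by parts in \eqref{defG} gives
\begin{equation}\label{comm}
\|\Gamma_k(u,f)\|_Y\le C\big(\|k\|_1+\||z|\nabla k\|_1\big)\|\nabla u\|_\infty\|f\|_Y .
\end{equation}

\begin{lemma}\label{Lcomm}
Let $(h,u)$ be a solution. For $k$ as above,
\begin{equation}\label{eqrho}
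D_t(k*\rho)+\rho\,k*\nabla\cdot u=Q_k(u,\rho).
\end{equation}
If $k=\psi$ or $k=\varphi_j$, then
\begin{equation}\label{eqG}
\big|D_t(k*G)+k*G-k*\cT h\big|\le C\|G\|_\infty^2 .
\end{equation}
Moreover, $Q_j:=Q_{\varphi_j}(u,\rho)$ and $\Gamma_j:=\Gamma_{\Lambda^\sigma\varphi_j}(u,u)$ satisfy
\begin{equation}\label{rem}
\|Q_j\|_Y+\|\Gamma_j\|_Y\le C\cB\sum_{i\ge j-3}a_i .
\end{equation}
Here $C$ depends only on $d$ and $\alpha$.
\end{lemma}

\begin{proof}
Equation \eqref{eqrho} is the continuity equation convolved with $k$. Convolving the velocity equation with $\pa_nk$ produces the remainder $\Gamma_{\pa_nk}(u,u)$, which is bounded by $\||z|\nabla k\|_1\|G\|_\infty^2$. This proves \eqref{eqG}.

For \eqref{rem}, write $f^\flat=S_{j-4}f$ and $f^\sharp=f-f^\flat$. Then
\[
\|\rho^\sharp\|_Y+2^{j\sigma}\|u^\sharp\|_Y\le C\sum_{i\ge j-3}a_i .
\]
The spectra of $u^\flat$, $\rho^\flat$ and their pairwise products lie in $\{|\xi|\le2^{j-2}\}$. Hence $Q_{\varphi_j}(u^\flat,\rho^\flat)=0$ and $\Gamma_{\Lambda^\sigma\varphi_j}(u^\flat,u^\flat)=0$. By \eqref{defQ} and $\||z|^b\nabla\varphi_j\|_1=C2^{j\sigma}$,
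\[
\|Q_{\varphi_j}(u,\rho^\sharp)\|_Y\le C\|G\|_\infty\|\rho^\sharp\|_Y,\qquad \|Q_{\varphi_j}(u^\sharp,\rho^\flat)\|_Y\le C[\rho]_b\,2^{j\sigma}\|u^\sharp\|_Y .
\]
Finally, $\Gamma_{\Lambda^\sigma\varphi_j}(u,u^\sharp)$ and $\Gamma_{\Lambda^\sigma\varphi_j}(u^\sharp,u^\flat)$ are bounded in $Y$ by $C\|G\|_\infty2^{j\sigma}\|u^\sharp\|_Y$, by \eqref{comm} and \eqref{defG} respectively.
\end{proof}

The next two lemmas rest on the formula
\[
\Lambda^\beta f(x)=c_{d,\beta}\ \mathrm{p.v.}\!\int_{\R^d}\frac{f(x)-f(x-z)}{|z|^{d+\beta}}\,dz,\qquad c_{d,\beta}>0,
\]
which is valid on both domains. The first is a stable version of the frequency localized maximum principle of Wang and Zhang \cite{WZ}.

\begin{lemma}\label{Lblock}
There exist $c_1,C_1>0$, depending only on $d,\beta$, such that if $g=\Delta_jf$ with $f$ real and bounded, then for every $x$
\[
2^{-j\beta}\Lambda^\beta g(x)\ge c_1\|g\|_\infty-C_1\big(\|g\|_\infty-g(x)\big).
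\]
\end{lemma}

\begin{proof}
By scaling, let $j=0$ and $\|g\|_\infty=1$. Put $\phi(z)=1-g(x-z)\in[0,2]$. Since $\psi_{-2}*g=0$, for $0<\ell<1$ we have
\[
1=\int\psi_{-2}\,\phi\,dz\le C\ell^d+C\int_{|z|>\ell}\frac{\phi(z)}{|z|^{d+\beta}}\,dz .
\]
Since $\|\nabla^2g\|_\infty\le C$, we also have
\[
c_{d,\beta}^{-1}\Lambda^\beta g(x)=\mathrm{p.v.}\!\int\frac{\phi(z)-\phi(0)}{|z|^{d+\beta}}\,dz\ge-C\ell^{2-\beta}+\int_{|z|>\ell}\frac{\phi(z)}{|z|^{d+\beta}}\,dz-C\ell^{-\beta}\phi(0).
\]
The constants are independent of $\ell$, and it suffices to fix $\ell$ small.
\end{proof}

The second lemma describes the points at which a modulus of continuity is attained. It is essential that its constant is independent of $\theta$.

\begin{lemma}\label{Lmod}
There exists $C_0=C_0(d,\beta)\ge1$ with the following property. Let $0<\theta\le\beta/4$, $\delta_0,L>0$ and $\omega(\ell)=\delta_0(1+\ell/L)^\theta$. Suppose that $r-1\in H^\infty(\Omega)$, that $|r(x')-r(y')|\le\omega(|x'-y'|)$ for all $x',y'\in\R^d$, and that $r(x)-r(y)=\omega(\ell)$ with $\ell=|x-y|$. Then $\sD:=\Lambda^\beta r(x)-\Lambda^\beta r(y)$ satisfies
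\begin{enumerate}
\item[(i)] $\omega(\ell)\ell^{-\beta}\le C_0\sD$;
\item[(ii)] $-\Lambda^\beta r(x)\le C_0\theta\sD$;
\item[(iii)] $\big|\int_0^1\cT r(y+\tau(x-y))\,(x-y)\,d\tau\big|\le C_0\ell\,\sD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\ell>0$. The proof does not use the size of the period, so by scaling we may assume that $n:=x-y$ is a unit vector. The function $\omega$ is increasing and concave, and $\omega(\lambda)\le\lambda^\theta\omega(1)$ for $\lambda\ge1$. The function $g(z):=r(x+z)-r(y+z)$ attains its maximum $\omega(1)$ at $z=0$, and
\[
\sD=c_{d,\beta}\int\frac{g(0)-g(z)}{|z|^{d+\beta}}\,dz
\]
has a nonnegative integrand.

(i) Let $\phi\ge0$ be smooth, supported in $B(0,1)$ and of integral one. Put $\phi_R=R^{-d}\phi(\cdot/R)$. As $\theta<\frac12$,
\[
\int\phi_Rg\,dz=\int\big(\phi_R(z-n)-\phi_R(z)\big)\big(r(y+z)-r(y)\big)dz\le\frac CR(R+1)^{1/2}\omega(1)\le\frac{\omega(1)}2
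\]
for a suitable $R=R(d)$. Hence $\omega(1)\le2\int\phi_R\,(g(0)-g)\,dz\le C\sD$.

(ii) We have $r(x\pm z)-r(x)\le\omega(|n\pm z|)-\omega(1)$. By concavity and monotonicity of $\omega$,
\[
r(x+z)+r(x-z)-2r(x)\le2\omega\big(\sqrt{1+|z|^2}\big)-2\omega(1)\le2\omega(1)\big((1+|z|^2)^{\theta/2}-1\big).
\]
By convexity in $\theta$, the last bracket is at most $\frac{4\theta}\beta((1+|z|^2)^{\beta/8}-1)$. Integration against $|z|^{-d-\beta}$ gives $-\Lambda^\beta r(x)\le C\theta\omega(1)$, and we apply (i).

(iii) The kernel of $-\nabla\Lambda^{-2\sigma}$ is $\mathrm{p.v.}\,\Phi$, where $\Phi(z)$ is a constant multiple of $z|z|^{-d-\beta}$. Let $\chi_0$ be a smooth radial cutoff, with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Then
\[
\cT r=\nabla V+k_1*r,\qquad V:=\int\chi_0(z)\Phi(z)\,\delta_zr\,dz,\qquad k_1:=\nabla\big((1-\chi_0)\Phi\big).
\]
The term $\nabla V$ contributes
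\[
|V(x)-V(y)|\le C\int_{|z|\le2}\frac{g(0)-g(-z)}{|z|^{d+\beta-1}}\,dz\le C\sD .
\]
Since $\int k_1=0$ and $|k_1|\le C(1+|z|)^{-d-\beta}$, we get $\|k_1*r\|_\infty\le\int|k_1(z)|\omega(|z|)\,dz\le C\omega(1)\le C\sD$.
\end{proof}

We end this section with the energy identity and uniqueness. The proof is the modulated energy argument of \cite{Ser}.

\begin{proposition}\label{Pen}
Every solution satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\Big(\int_\Omega\rho|u|^2dx+\|h\|_{\dot H^{-\sigma}}^2\Big)+\int_\Omega\rho|u|^2dx=0 .
\end{equation}
Two solutions with the same initial data coincide.
\end{proposition}

\begin{proof}
By the equations, solutions are $C^1$ in time with values in $\dot H^{-\sigma}\times L^2$. For two solutions $(h,u)$ and $(\bar h,\bar u)$, the differences $f=h-\bar h$ and $U=u-\bar u$ solve
\[
\pa_tf+\nabla\cdot(\rho U+f\bar u)=0,\qquad D_tU+U=-U\cdot\nabla\bar u-\nabla\Lambda^{-2\sigma}f .
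\]
Therefore
\[
\frac12\frac d{dt}\Big(\int_\Omega\rho|U|^2+\|f\|_{\dot H^{-\sigma}}^2\Big)+\int_\Omega\rho|U|^2=-\int_\Omega\rho\,(U\cdot\nabla\bar u)\cdot U+\int_\Omega f\,\bar u\cdot\nabla\Lambda^{-2\sigma}f .
\]
The choice $(\bar h,\bar u)=0$ gives \eqref{energy}. To bound the last integral we may assume, by density, that $g=\Lambda^{-2\sigma}f$ is a Schwartz function or a trigonometric polynomial. The integral is then a constant multiple of
\[
\int_\Omega\int_{\R^d}\frac{(\bar u(x)\cdot\nabla_x+\bar u(y)\cdot\nabla_y)|g(x)-g(y)|^2}{|x-y|^{d+2\sigma}}\,dy\,dx .
\]
After integration by parts, this is bounded by $C\|\nabla\bar u\|_\infty\|g\|_{\dot H^\sigma}^2=C\|\nabla\bar u\|_\infty\|f\|_{\dot H^{-\sigma}}^2$. Gr\"onwall's lemma gives uniqueness.
\end{proof}

\section{Global well-posedness with large density variations}\label{sec3}

\subsection{Local well-posedness}

The local results of \cite{CJe,CJ} require more regularity than we have. We use the following one, proved in Appendix \ref{app}.

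\begin{theorem}\label{local}
Let $m>\frac d2+b$, $(h_0,u_0)\in X^m$ and $K^{-1}\le\rho_0\le K$. Then \eqref{ER2} has a unique solution in $\cC([0,T_0];X^m)$, where $T_0>0$ depends only on $d,\alpha,m,K$ and an upper bound for $\|(h_0,u_0)\|_{X^m}$.
\end{theorem}

\subsection{Global well-posedness}

Throughout this part, $(h,u)$ is a solution on $[0,T]$ with
\begin{equation}\label{B1}
\frac1{2K}\le\rho\le2K .
\end{equation}
We first show that the high frequencies are damped.

\begin{lemma}\label{Lhigh}
Let $J\le0$ be an integer and let $Y$ be $L^2(\Omega)$ or $L^2_\uloc$. There exist $C,c>0$, depending only on $d,\alpha,K,J$, such that for $j\ge J$ and $0\le t\le T$,
\[
a_j(t)\le Ce^{-ct}a_j(0)+C\int_0^te^{-c(t-\tau)}\cB(\tau)\sum_{i\ge j-3}a_i(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $\sA=\nabla\Lambda^{-\sigma}\tilde\Delta_j$ and $\sB=-\nabla\Lambda^{\sigma-2}\tilde\Delta_j$. These are convolutions with odd Schwartz kernels at scale $2^{-j}$, of $L^1$ norms $C2^{jb}$ and $C2^{-jb}$, and $\sB\cdot\sA=\tilde\Delta_j^2$. The equations give
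\[
D_th_j+\rho\,\sA\cdot v_j=Q_j,\qquad D_tv_j+v_j+\sA h_j=\Gamma_j .
\]
We treat the uniformly local case. For $Y=L^2(\Omega)$, take $\chi=1$ below and integrate over $\Omega$.

\smallskip
\noindent$\diamond$ (Localization) We use the equivalent norm $\|f\|_Y=\sup_y\|f\|_{L^2(B(y,R))}$, with $R\ge1$ to be chosen. Until then all constants are independent of $R$. Let $x(t)$ be a particle trajectory and set $\chi=\chi_0((x-x(t))/R)$, with $\chi_0$ as in the proof of Lemma \ref{Lmod}. Then $|D_t\chi|\le C\|G\|_\infty\mathbf 1_{B(x(t),2R)}$. Since $\delta_z\chi$ is bounded by $C|z|/R$ and supported in two balls of radius $2R$,
\[
\|[k*,\chi]f\|_{L^2(\R^d)}\le CR^{-1}\||z|k\|_1\|f\|_Y .
\]
The functions $p=\chi h_j$ and $q=\chi v_j$ satisfy
\[
D_tp+\rho\,\sA\cdot q=f_1,\qquad D_tq+q+\sA p=f_2,\qquad p-\sB\cdot\sA p=f_3,
\]
where
\[
f_1=\chi Q_j+h_jD_t\chi+\rho[\sA,\chi]\cdot v_j,\qquad f_2=\chi\Gamma_j+v_jD_t\chi+[\sA,\chi]h_j,\qquad f_3=[\chi,\tilde\Delta_j^2]h_j .
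\]
By \eqref{rem} and $j\ge J$,
\[
\|f_1\|_2+\|f_2\|_2+\|f_3\|_2+\cB(\|p\|_2+\|q\|_2)\le C\cR,\qquad \cR:=\cB\sum_{i\ge j-3}a_i+\frac{a_j}R .
\]

\noindent$\diamond$ (Weighted energy) By the continuity equation and the skew-symmetry of $\sA$,
\begin{equation}\label{wen}
\begin{aligned}
\frac12\frac d{dt}\int(p^2+\rho|q|^2)+\int\rho|q|^2&=\int q\cdot[\sA,\rho]p+\int\Big(\frac12p^2\,\nabla\cdot u+pf_1+\rho\,q\cdot f_2\Big)\\
&\le C\cR(\|p\|_2+\|q\|_2).
\end{aligned}
\end{equation}
Here we used $\|[\sA,\rho]p\|_2\le C[\rho]_b\|p\|_2$, which holds because $|z|^b$ times the kernel of $\sA$ has $L^1$ norm independent of $j$.

\smallskip
\noindent$\diamond$ (Cross term) Using \eqref{comm} for $[u\cdot\nabla,\sB]$, and $2^{-jb}\le C$, we find
\begin{align*}
\frac d{dt}\int p\,\sB\cdot q&=\int(f_1-\rho\,\sA\cdot q+p\,\nabla\cdot u)\,\sB\cdot q+\int p\,\big(\sB\cdot(f_2-q)-p+f_3+[u\cdot\nabla,\sB]\cdot q\big)\\
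&\le-\frac12\|p\|_2^2+C\|q\|_2^2+C\cR(\|p\|_2+\|q\|_2).
\end{align*}

Adding a small multiple of this inequality to \eqref{wen}, we obtain a functional $E\approx\|p\|_2^2+\|q\|_2^2$ with $E'+4cE\le C\cR E^{1/2}$. We integrate on $[0,t]$. Since $x(t)$ can be any point,
\[
a_j(t)\le Ce^{-2ct}a_j(0)+C\int_0^te^{-2c(t-\tau)}\Big(\cB\sum_{i\ge j-3}a_i+\frac{a_j}R\Big)d\tau .
\]
We fix $R$ with $C/R\le c$, apply Gr\"onwall's lemma to $e^{2ct}a_j$, and return to balls of radius one.
\end{proof}

We now set up the bootstrap argument. With $C_0$ from Lemma \ref{Lmod}, let
\[
\mu:=\min\Big\{\frac\beta4,\ m-\frac d2-b\Big\},\qquad \theta:=\min\Big\{\mu,\ \frac1{36C_0K^2}\Big\},\qquad w(\lambda):=\min\{\lambda^{-\theta},\lambda^{-\beta-\mu}\}.
\]
Five parameters will be chosen, in this order: a large negative integer $J$, small numbers $\eta$, $\delta_0$, $c_0$ in $(0,1)$, and a large number $L_0$. Each depends only on $d,\alpha,m,K$ and the preceding ones. In the rest of this part, \emph{$C$ and $c$ depend only on $d,\alpha,m,K$}, whereas $C_*$ may also depend on $J,\eta,\delta_0,c_0$, but not on $L_0$. We define
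\[
L=L(t):=(L_0^\beta+c_0t)^{1/\beta},\qquad \e_1:=L_0^{-4/\theta},\qquad H(t):=\sup_{j\ge J}2^{jm}\big(\|h_j\|_{L^2_\uloc}+\|v_j\|_{L^2_\uloc}\big).
\]
Since $L'/L=c_0L^{-\beta}/\beta$, for any fixed $\lambda>0$ and $L_0$ large we have
\begin{equation}\label{slow}
e^{-\lambda t}L_0^{-\kappa}+\lambda\int_0^te^{-\lambda(t-\tau)}L(\tau)^{-\kappa}d\tau\le3L(t)^{-\kappa},\qquad 0\le\kappa\le4 .
\end{equation}

Assume that $K^{-1}\le\rho_0\le K$ and $\cN(h_0,u_0)\le\e_1$. Young's inequality and \eqref{LP} give $H(0)\le C_*\e_1$ and $\|\nabla u_0\|_\infty+\|\nabla S_1h_0\|_\infty\le C\e_1$. Interpolating with $\|S_1h_0\|_\infty\le C$, we obtain
\begin{equation}\label{init}
\|\nabla u_0\|_\infty+[S_1h_0]_\theta\le CL_0^{-4},\qquad H(0)\le C_*L_0^{-4}.
\end{equation}
In particular, for $L_0$ large,
\begin{equation}\label{init2}
\|h_j(0)\|_\infty\le C2^{-j\theta}L_0^{-4}\le\frac\eta8w(2^jL_0),\qquad j\le0 .
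\end{equation}
Our bootstrap hypotheses on $[0,T]$ are \eqref{B1} and
\begin{equation}\label{B2}
\|G\|_\infty\le L^{-\beta},\qquad H\le L^{-\beta-2\mu},\qquad \|h_j\|_\infty\le\eta\,w(2^jL)\quad\text{for }j<J .
\end{equation}
They are assumed in the next three lemmas. The first shows that the mollified density
\[
r:=S_0\rho
\]
is an approximate solution of \eqref{FPM}.

\begin{lemma}\label{Ldarcy}
If $L_0$ is large, then on $[0,T]$ the last bound in \eqref{B2} holds for all $j\le0$, and
\begin{equation}\label{hold}
[\rho]_\theta\le C\eta L^{-\theta},\qquad[\rho]_b\le C\eta L^{-b},\qquad [G]_\mu\le C\eta L^{-\beta-\mu},\qquad\|G\|_\infty\le C\eta L^{-\beta}.
\end{equation}
Moreover,
\begin{equation}\label{approx}
D_tr+r\Lambda^\beta r=f,\qquad G=\cT r+F,\qquad\text{with}\quad\|f\|_\infty+\|F\|_\infty\le CL^{-\beta-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
\noindent$\diamond$ (H\"older bounds) For $j\ge J$, \eqref{LP} and the definition of $\mu$ give
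\[
2^{j(b+\mu)}\|h_j\|_\infty+2^{j\mu}\|G_j\|_\infty\le C_*H\le C_*L^{-\beta-2\mu}.
\]
A factor $L^{-\mu}$ absorbs any constant $C_*$ when $L_0$ is large. Thus $\|h_j\|_\infty\le\eta w(2^jL)$ also for $J\le j\le0$, and $2^{j\kappa}\|h_j\|_\infty\le\eta L^{-\kappa}$ for all $j\in\Z$ and $\kappa\in\{\theta,b\}$. This proves the first two bounds in \eqref{hold}.

For $j<J$ we have $\|\cT h_j\|_\infty\le C2^{j\beta}\|h_j\|_\infty\le C\eta2^{-j\mu}L^{-\beta-\mu}$. We integrate \eqref{eqG} along trajectories and use \eqref{slow} and \eqref{init}:
\[
\|G_j\|_\infty\le CL^{-4}+CL^{-2\beta}+C\eta2^{-j\mu}L^{-\beta-\mu}\le C\eta2^{-j\mu}L^{-\beta-\mu}.
\]
This proves the third bound.

\smallskip
\noindent$\diamond$ (Darcy's law) We have $\cT r=k*\rho$ with $k=\sum_{j\le0}\cT\varphi_j$. This kernel satisfies $\int k=0$ and
\[
|k|+(1+|z|)|\nabla k|\le C(1+|z|)^{-d-\beta}.
\]
Since $\theta\le\mu<\beta$, it follows from \eqref{eqrho} and \eqref{defQ} that
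\[
|D_t\cT r|\le C[G]_\mu+C\|G\|_\infty[\rho]_\theta\le CL^{-\beta-\theta}.
\]
By \eqref{eqG} with kernel $\psi$, the function $Z:=S_0G-\cT r$ therefore obeys $|D_tZ+Z|\le CL^{-\beta-\theta}$. Also $\|Z(0)\|_\infty\le CL_0^{-4}$ by \eqref{init}, because $\cT r(0)=k*S_1h_0$. Hence $\|Z\|_\infty\le CL^{-\beta-\theta}$ by \eqref{slow}. As $F=Z+(G-S_0G)$ and $\|G-S_0G\|_\infty\le C[G]_\mu$, the bound on $F$ follows. Next,
\begin{equation}\label{Tr}
\|\cT r\|_\infty\le C\eta\sum_{j\le0}2^{j\beta}w(2^jL)\le C\eta L^{-\beta}.
\end{equation}
Together with the bound on $F$, this gives the last estimate in \eqref{hold}.

\smallskip
\noindent$\diamond$ (Equation for $r$) Since $S_0\nabla\cdot u=\Lambda^\beta r+\operatorname{tr}Z$, equation \eqref{eqrho} with kernel $\psi$ gives
\[
f=(r-\rho)\Lambda^\beta r-\rho\operatorname{tr}Z+Q_\psi(u,\rho).
\]
We conclude with \eqref{Tr}, $\|r-\rho\|_\infty\le C[\rho]_\theta$ and $|Q_\psi(u,\rho)|\le C\|G\|_\infty[\rho]_\theta$.
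\end{proof}

The next lemma is the step which handles the large oscillation of the density.

\begin{lemma}\label{Llow}
If $\delta_0$ and then $c_0$ are small, and $L_0$ is large, then on $[0,T]$
\[
\frac2{3K}\le\rho\le\frac{3K}2,\qquad\text{and}\qquad\|h_j\|_\infty\le\frac\eta8\,w(2^jL)\quad\text{whenever } j<J,\ 2^jL\le1 .
\]
\end{lemma}

\begin{proof}
\noindent$\diamond$ (Pointwise bounds) Since $\|r-\rho\|_\infty\le CL_0^{-\theta}$, we have $\frac1{3K}\le r\le3K$. The supremum of $r(\cdot,t)$ is attained whenever it exceeds $1$. At such a point $\Lambda^\beta r\ge0$, so $\pa_tr\le\|f\|_\infty$. The infimum is treated in the same way. As
\[
\int_0^\infty L^{-\beta-\theta}dt=\frac\beta{c_0\theta}L_0^{-\theta},
\]
we obtain $K^{-1}-C_*L_0^{-\theta}\le\rho\le K+C_*L_0^{-\theta}$. This gives the first assertion.

\smallskip
\noindent$\diamond$ (Modulus of continuity) Let $\omega(\ell,t)=\delta_0(1+\ell/L(t))^\theta$. We claim that
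\begin{equation}\label{mod}
r(x,t)-r(y,t)<\omega(|x-y|,t)\qquad\text{for all }x,y\in\R^d,\ t\in[0,T].
\end{equation}
This holds at $t=0$, since $[r(0)]_\theta\le CL_0^{-4}\le\delta_0L_0^{-\theta}$. Wherever \eqref{mod} fails we have
\begin{equation}\label{range}
\delta_0\le\omega\le r(x,t)-r(y,t)\le3K,\qquad\text{and so}\qquad|x-y|\le(3K/\delta_0)^{1/\theta}L .
\end{equation}
By decay at infinity or by periodicity, it is enough to consider $(x,y)$ in a compact set. If the claim is false, there is therefore a first time $t>0$ and a pair $x\ne y$ at which equality holds. Let $\ell=|x-y|$. Differentiating both sides of \eqref{mod} along the trajectories through $x$ and $y$, we get
\begin{equation}\label{touch}
0\le D_tr(x)-D_tr(y)+\pa_\ell\omega\,|u(x)-u(y)|-\pa_t\omega .
\end{equation}
Let $\sD$ be as in Lemma \ref{Lmod}. By \eqref{approx} and Lemma \ref{Lmod} (ii),
\[
D_tr(x)-D_tr(y)\le-r(y)\sD-\omega\,\Lambda^\beta r(x)+2\|f\|_\infty\le-\frac{\sD}{3K}+3KC_0\theta\sD+2\|f\|_\infty .
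\]
We have $\ell\,\pa_\ell\omega\le\theta\omega$. Integrating $G=\cT r+F$ from $y$ to $x$ and using Lemma \ref{Lmod} (iii), we find
\[
\pa_\ell\omega\,|u(x)-u(y)|\le3K\theta\,(C_0\sD+\|F\|_\infty).
\]
Finally, $-\pa_t\omega\le\theta\omega L'/L\le3Kc_0L^{-\beta}$. By the choice of $\theta$, \eqref{touch} implies
\[
\frac{\sD}{6K}\le\big(3Kc_0+CL_0^{-\theta}\big)L^{-\beta}.
\]
But Lemma \ref{Lmod} (i) and \eqref{range} give $\sD\ge C_0^{-1}\delta_0\big(\frac{\delta_0}{3K}\big)^{\beta/\theta}L^{-\beta}$. This is a contradiction if $c_0$ is small in terms of $\delta_0$ and $L_0$ is large. Thus \eqref{mod} holds.

For $j<J$ we have $h_j=\Delta_jr$. If also $2^jL\le1$, then
\[
\|h_j\|_\infty\le\int|\varphi_j(z)|\,\omega(|z|,t)\,dz\le C\delta_0(2^jL)^{-\theta}=C\delta_0w(2^jL).
\]
It suffices to choose $\delta_0$ with $C\delta_0\le\eta/8$.
\end{proof}

It remains to treat the intermediate frequencies.

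\begin{lemma}\label{Lmid}
If $-J$ is large, $\eta$ is small, and $\delta_0,c_0,L_0$ are as in Lemma \ref{Llow} with $c_0$ small enough, then on $[0,T]$
\[
\|h_j\|_\infty\le\frac{5\eta}8\,w(2^jL)\qquad\text{whenever } j<J,\ 2^jL\ge1 .
\]
\end{lemma}

\begin{proof}
Fix $j<J$, and let $t_j\ge0$ be the first time at which $2^jL\ge1$. We may assume $t_j\le T$, and we work on $[t_j,T]$. There $L^{-\beta}\le2^{j\beta}$, and we put $\Theta:=\eta w(2^jL)=\eta(2^jL)^{-\beta-\mu}$. Define the corrected density
\begin{equation}\label{defW}
W:=h_j-\rho\operatorname{tr}G_j .
\end{equation}
By \eqref{hold}, for $-J$ large,
\begin{equation}\label{close}
\|W-h_j\|_\infty\le C\eta2^{-j\mu}L^{-\beta-\mu}=C2^{j\beta}\Theta\le C2^{J\beta}\Theta\le\frac\Theta8 .
\end{equation}
Equations \eqref{eqrho}, \eqref{eqG} and $D_t\rho=-\rho\nabla\cdot u$ give
\[
|D_tW+\rho\Lambda^\beta h_j|\le|Q_j|+C\|G\|_\infty^2 .
\]
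In \eqref{defQ} we insert $\delta_zu(x)=-G(x)z+O([G]_\mu|z|^{1+\mu})$. The kernels $z_n\pa_l\varphi_j$ have $L^1$ norms independent of $j$, and their spectra are contained in that of $\varphi_j$. Hence
\[
|Q_j|\le C\|G\|_\infty\|\tilde\Delta_jh\|_\infty+C[G]_\mu[\rho]_\theta2^{-j(\mu+\theta)}\le C\eta L^{-\beta}\Theta+C\eta^2L^{-\beta}(2^jL)^{-\mu-\theta}\le C\eta2^{j\beta}\Theta .
\]
Also $\|G\|_\infty^2\le C\eta^2L^{-2\beta}\le C\eta2^{j\beta}\Theta$, because $L^{-\beta}\le(2^jL)^{-\mu}$. Thus
\begin{equation}\label{eqW}
|D_tW+\rho\Lambda^\beta h_j|\le C\eta2^{j\beta}\Theta .
\end{equation}

At time $t_j$ we have $\|h_j\|_\infty\le\Theta/8$, by \eqref{init2} if $t_j=0$ and by Lemma \ref{Llow} otherwise. So $\|W(t_j)\|_\infty\le\Theta/4$. Suppose that $\|W\|_\infty$ reaches $\Theta/2$ for the first time at some $t>t_j$. The supremum is attained at a point $x$. We assume $W(x,t)=\Theta/2$; for the other sign, replace $(W,h_j)$ by $(-W,-h_j)$. By \eqref{close},
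\[
\|h_j\|_\infty\ge\frac\Theta4,\qquad\|h_j\|_\infty-h_j(x)\le C2^{J\beta}\Theta .
\]
For $-J$ large, Lemma \ref{Lblock} gives $\Lambda^\beta h_j(x)\ge\frac{c_1}82^{j\beta}\Theta$. For $\eta$ small, \eqref{eqW} then yields
\[
D_tW(x,t)\le-\frac{c_1}{32K}2^{j\beta}\Theta .
\]
On the other hand, $t$ is the first time of contact, so
\[
D_tW(x,t)\ge\frac{\Theta'}2=-\frac{(\beta+\mu)c_0}{2\beta}L^{-\beta}\Theta\ge-c_02^{j\beta}\Theta .
\]
This is impossible if $c_0<c_1/(32K)$. Hence $\|W\|_\infty<\Theta/2$ on $[t_j,T]$, and \eqref{close} finishes the proof.
\end{proof}

We can now close the estimates. With $Y=L^2(\Omega)$ in the definition of $a_j$, set
\begin{equation}\label{defH}
\cH^2:=\sum_{j\ge0}2^{2jm}a_j^2,\qquad \bar a:=a_{-3}+a_{-2}+a_{-1}.
\end{equation}

\begin{proposition}\label{Pboot}
The parameters can be chosen, depending only on $d,\alpha,m,K$, so that the following holds. If $K^{-1}\le\rho_0\le K$, $\cN(h_0,u_0)\le\e_1$, and \eqref{B1}, \eqref{B2} hold on $[0,T]$, then on $[0,T]$
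\begin{equation}\label{impr}
\frac2{3K}\le\rho\le\frac{3K}2,\quad\|G\|_\infty\le\frac12L^{-\beta},\quad H\le\frac12L^{-\beta-2\mu},\quad\|h_j\|_\infty\le\frac{5\eta}8w(2^jL)\ \ (j<J).
\end{equation}
Moreover, $\|(h,u)(t)\|_{X^m}\le C\|(h_0,u_0)\|_{X^m}$, and for $0\le t_1\le t\le T$,
\begin{equation}\label{Hglob}
\cH(t)\le Ce^{-c(t-t_1)}\cH(t_1)+C\int_{t_1}^te^{-c(t-\tau)}\bar a(\tau)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Fix $J$ and $\eta$ as in Lemma \ref{Lmid}, with $\eta$ so small that \eqref{hold} gives $\|G\|_\infty\le\frac12L^{-\beta}$. Then fix $\delta_0$ and $c_0$ as in Lemmas \ref{Llow} and \ref{Lmid}. For $L_0$ large, this proves all of \eqref{impr} except the bound on $H$.

Take $Y=L^2_\uloc$. For $J-3\le i<J$ we have $a_i\le C_*(\|h_i\|_\infty+\|G_i\|_\infty)\le C_*L^{-\beta-\mu}$. Therefore, by \eqref{B2} and \eqref{hold},
\[
\sup_{j\ge J}2^{jm}\sum_{i\ge j-3}a_i\le C_*L^{-\beta-\mu},\qquad\cB\le CL^{-b}.
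\]
Lemma \ref{Lhigh}, \eqref{slow} and \eqref{init} yield $H\le C_*L^{-\beta-\mu-b}$. Since $b\ge2\mu$, this is at most $\frac12L^{-\beta-2\mu}$ for $L_0$ large.

Next we apply Lemma \ref{Lhigh} with $Y=L^2(\Omega)$, with $0$ in place of $J$, and starting from time $t_1$. Minkowski's and Young's inequalities give
\begin{equation}\label{tame}
\cH(t)\le Ce^{-c(t-t_1)}\cH(t_1)+C\int_{t_1}^te^{-c(t-\tau)}\cB\,(\cH+\bar a)\,d\tau .
\end{equation}
As $\cB\le CL_0^{-b}$ is small, Gr\"onwall's lemma gives \eqref{Hglob}, with a smaller $c$. Finally,
\[
\bar a\le C(\|h\|_{\dot H^{-\sigma}}+\|u\|_2),\qquad\|(h,u)\|_{X^m}\approx\|h\|_{\dot H^{-\sigma}}+\|u\|_2+\cH .
\]
The bound in $X^m$ thus follows from \eqref{energy} and \eqref{Hglob}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Uniqueness was shown in Proposition \ref{Pen}.

(i) The quantities $\inf\rho$, $\sup\rho$, $\|G\|_\infty$ and $H$ are continuous in time along a solution. So is
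\[
\sup_{j<J}\|h_j\|_\infty/w(2^jL),
\]
because the weights $1/w(2^jL)$ are bounded and Lipschitz on bounded time intervals, uniformly in $j<J$.

Let $T^*$ be the supremum of all $T$ such that the solution exists and satisfies \eqref{B1} and \eqref{B2} on $[0,T]$. By Theorem \ref{local}, \eqref{init} and \eqref{init2}, we have $T^*>0$. Suppose $T^*<\infty$. Proposition \ref{Pboot} bounds the $X^m$ norm on $[0,T^*)$, so Theorem \ref{local} extends the solution past $T^*$. By \eqref{impr} and continuity, \eqref{B1} and \eqref{B2} also persist past $T^*$, which is a contradiction. Hence $T^*=\infty$, and \eqref{bounds} follows from Proposition \ref{Pboot}.

Let the data belong to $X^{m'}$. Then \eqref{tame} holds with $m'$ in place of $m$ as long as the solution stays in $X^{m'}$. Since $\cB$ and $\bar a$ are bounded, Gr\"onwall's lemma and Theorem \ref{local} show that it does so for all time.

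(ii) Let $\gamma\ge1$ and $\lambda=\gamma^{-1/b}\le1$. The change of variables
\begin{equation}\label{scal}
\tilde h(x,t)=h(\lambda x,t/\gamma),\qquad\tilde u(x,t)=\frac1{\gamma\lambda}u(\lambda x,t/\gamma)
\end{equation}
turns \eqref{ER2} into the same system with damping coefficient $1$, because $\gamma^2\lambda^\beta=1$. It preserves the bounds on the density and replaces $P$ by $P/\lambda\ge1$. Splitting the data by $S_0$ and $1-S_0$, we get
\begin{align*}
\cN(\tilde h_0,\tilde u_0)&\le C\big([\tilde h_0]_b+\|\nabla\tilde u_0\|_\infty+\|\tilde h_0\|_{\dot H^m}+\|\tilde u_0\|_{\dot H^{m+\sigma}}\big)\\
&=\frac C\gamma\Big([h_0]_b+\|\nabla u_0\|_\infty+\lambda^{m-\frac d2-b}\big(\|h_0\|_{\dot H^m}+\|u_0\|_{\dot H^{m+\sigma}}\big)\Big)\\
&\le\frac C\gamma\big(\|h_0\|_{H^m}+\|u_0\|_{H^{m+\sigma}}\big).
\end{align*}
Since $\e_1$ is independent of the period, part (i) applies under the stated condition on $\gamma$. \qed

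\section{Large-time behavior of solutions}\label{sec4}

Let $(h,u)$ be the solution of Theorem \ref{main} (i). The nonlinear terms $N:=(hu,\,u\cdot\nabla u)$ satisfy $\|N\|_2\le C\|u\|_2$ by \eqref{bounds}. They are therefore controlled by the dissipation in \eqref{energy}, even though they need not be small.

For $0<|\xi|\le1$ put
\[
g:=|\xi|^{-\sigma}\hat h,\qquad\zeta:=i\xi|\xi|^{-\sigma},\qquad\se:=|g|^2+|\hat u|^2+\tfrac12\operatorname{Re}\big(g\,\zeta\cdot\overline{\hat u}\big).
\]
Then $|\zeta|^2=|\xi|^\beta\le1$ and $\se\approx|g|^2+|\hat u|^2$. Integrals in $\xi$ are taken over $0<|\xi|\le1$. On the torus they are sums, normalized as in Parseval's identity. Define
\[
\cE:=\int\se\,d\xi+\|u\|_2^2+\cH^2\approx\|(h,u)\|_{X^m}^2,\qquad\cD:=\int|\xi|^\beta\se\,d\xi+\|u\|_2^2+\cH^2 .
\]

\begin{lemma}\label{Ldec}
There exist $C,c>0$, depending only on $d,\alpha,m,K$, such that
\begin{equation}\label{four}
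\pa_t\se+c|\xi|^\beta\se\le C|\hat N|^2,
\end{equation}
and, for $0\le t_1\le t_2$,
\begin{equation}\label{diss}
\cE(t_2)+\int_{t_1}^{t_2}\cD\,dt\le C\cE(t_1).
\end{equation}
\end{lemma}

\begin{proof}
With $N=(N_1,N_2)$, the equations read $\pa_tg=-\zeta\cdot(\hat u+\hat N_1)$ and $\pa_t\hat u=-\hat u-\zeta g-\hat N_2$. Hence
\[
\pa_t\se\le-2|\hat u|^2+\tfrac12\big(|\hat u|^2+|\zeta g||\hat u|-|\zeta g|^2\big)+C|\hat N|\big(|\zeta g|+|\hat u|\big),
\]
and Young's inequality gives \eqref{four}. By \eqref{energy},
\[
\|u(t_2)\|_2^2+\int_{t_1}^{t_2}\big(\|u\|_2^2+\|N\|_2^2\big)dt\le C\cE(t_1).
\]
Integrating \eqref{four} then bounds the terms of \eqref{diss} which contain $\se$. The quantity $\bar a$ involves only the frequencies $\frac1{16}\le|\xi|\le1$, so $\bar a^2\le C\int|\xi|^\beta\se\,d\xi$. The terms which contain $\cH$ are now bounded by \eqref{Hglob} and Young's convolution inequality.
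\end{proof}

\subsection{Whole space case: algebraic decay}

By \eqref{four}, for every $t$,
\begin{equation}\label{esup}
\se(\xi,t)\le\se(\xi,0)+C\int_0^\infty|\hat N(\xi,\tau)|^2d\tau=:\bar\se(\xi),
\end{equation}
and $\bar\se$ is integrable. For $0<\ell<1$ we have $\cE\le\int_{|\xi|\le\ell}\bar\se\,d\xi+\ell^{-\beta}\cD$. Since $\cD$ is integrable in time, letting $\ell\to0$ gives $\liminf_{t\to\infty}\cE=0$. Then \eqref{diss} gives $\cE(t)\to0$.

For the rate we propagate a negative Sobolev norm, following Guo and Wang \cite{GW}. Let $0<s<\frac d2$ and $\frac1p=\frac12+\frac sd$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
\[
\|N\|_{\dot H^{-s}}\le C\|N\|_p\le C\big(\|h\|_{d/s}+\|\nabla u\|_{d/s}\big)\|u\|_2\le C\|(h_0,u_0)\|_{X^m}\|u\|_2 .
\]
The right side is square integrable in time. By the assumption on the data, $\int|\xi|^{-2s}\bar\se\,d\xi<\infty$. From here on, $C$ may depend on the data. Let $\kappa=\beta/(2s)$. H\"older's inequality and \eqref{esup} give
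\[
\Big(\int\se\,d\xi\Big)^{1+\kappa}\le\Big(\int|\xi|^{-2s}\bar\se\,d\xi\Big)^\kappa\int|\xi|^\beta\se\,d\xi .
\]
As $\cE$ is bounded, $\cE^{1+\kappa}\le C\cD$. Using \eqref{diss} twice, we get
\[
t\,\cE(t)^{1+\kappa}\le C\int_{t/2}^t\cE^{1+\kappa}d\tau\le C\cE(t/2).
\]
Thus $M(T):=\sup_{t\le T}t^{1/\kappa}\cE(t)$ satisfies $M(T)^{1+\kappa}\le CM(T)$, and is bounded independently of $T$. Since $1/\kappa=s/(1-\sigma)$, this proves Theorem \ref{main2} (i). \qed

\begin{remark}\label{noexp}
The 2021 arXiv version of \cite[Theorem 1.2 (i)]{CJ} also asserts exponential decay in $\R^d$ when $2+d-\alpha<s\le\frac\alpha2$. This cannot hold for all such data. For small $|\xi|$, let $\lambda$ be the smaller root of $\lambda(1-\lambda)=|\xi|^\beta$, and put $y=(1-\lambda)\hat h-i\xi\cdot\hat u$. The equations give
\[
|\pa_ty+\lambda y|\le C|\xi|\|N\|_1\le C|\xi|\cE .
\]
If $\cE$ decays exponentially, then $e^{\lambda t}y\to0$ in $L^2$ near $\xi=0$, and so $|y(\xi,0)|\le C|\xi|$ there. This fails for $u_0=0$ and $\hat h_0=\e|\xi|^{1/2}\hat\psi$, although $h_0\in\dot H^{-s-\sigma}$ for all $0<s\le\frac\alpha2$.
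\end{remark}

\subsection{Periodic case: exponential decay}

Nonzero frequencies satisfy $|\xi|\ge2\pi/P$, so $\cD\ge P^{-\beta}\cE$. Using \eqref{diss} twice, we obtain
\[
(t_2-t_1)\cE(t_2)\le C\int_{t_1}^{t_2}\cE\,dt\le C_2P^\beta\cE(t_1),
\]
with $C_2=C_2(d,\alpha,m,K)$. Hence $\cE$ is at least halved over each time interval of length $2C_2P^\beta$. Together with \eqref{diss}, this proves Theorem \ref{main2} (ii). \qed

\appendix

\section{Proof of Theorem \ref{local}}\label{app}

Uniqueness is contained in Proposition \ref{Pen}. For existence, let $0<\nu\le1$ and consider
\[
\pa_th+\nabla\cdot(\rho u)=\nu\Delta h,\qquad\pa_tu+u\cdot\nabla u+u+\nabla\Lambda^{-2\sigma}h=\nu\Delta u,
\]
with the same data. The spaces $H^m$ and $H^{m+\sigma-1}$ are algebras, and $H^m\subset\dot H^{1-\sigma}$. Hence
\[
(h,u)\mapsto\big(\nabla\cdot(\rho u),\ u\cdot\nabla u+u+\nabla\Lambda^{-2\sigma}h\big)
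\]
is Lipschitz from bounded subsets of $X^m$ to $X^{m-1}$. The operator $e^{\nu t\Delta}$ maps $X^{m-1}$ to $X^m$ with norm at most $C(1+(\nu t)^{-1/2})$. The contraction principle gives a solution which is continuous in $X^m$, is smooth for $t>0$, and exists as long as its $X^m$ norm is bounded.

\smallskip
\noindent$\diamond$ (Uniform bounds) Suppose that $\|(h,u)\|_{X^m}\le M$ and \eqref{B1} hold on $[0,T]$. Below, $C$ depends only on $d,\alpha,m,K$, and $C_M$ depends also on $M$. Take $Y=L^2(\Omega)$, $\chi=1$ and $j\ge0$ in the computation \eqref{wen}. The estimate \eqref{rem} does not use the equations, so it still applies. The viscous terms add to the right side of \eqref{wen} the quantity
\[
-\nu\|\nabla h_j\|_2^2-\nu\int_\Omega\rho|\nabla v_j|^2+\nu\int_\Omega\Delta\rho\,|v_j|^2 .
\]
The spectrum of $|v_j|^2$ lies in $\{|\xi|\le2^{j+2}\}$, so $\rho$ may be replaced by $S_{j+2}\rho$ in the last integral. The added quantity is therefore at most
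\[
\nu\big(C2^{j(2-b)}[\rho]_b-c2^{2j}\big)\|v_j\|_2^2\le C_M\|v_j\|_2^2 .
\]
It follows that
\[
\sup_{[0,T]}a_j\le Ca_j(0)+C_M\int_0^T\sum_{i\ge j-3}a_i\,dt .
\]
We sum over $j$ by Minkowski's inequality, and estimate the low frequencies by Duhamel's formula. This gives
\begin{equation}\label{CL}
\sup_{[0,T]}\big(\|S_0h\|_{\dot H^{-\sigma}}+\|S_0u\|_2\big)+\Big(\sum_{j\ge0}2^{2jm}\sup_{[0,T]}a_j^2\Big)^{1/2}\le C\|(h_0,u_0)\|_{X^m}+C_MT .
\end{equation}
The left side controls $\sup_{[0,T]}\|(h,u)\|_{X^m}$. The parabolic maximum principle gives $K^{-1}e^{-CMt}\le\rho\le Ke^{CMt}$. Choose $M$ to be a large multiple of $1+\|(h_0,u_0)\|_{X^m}$, and then $T_0$ small. By continuity, the viscous solutions exist on $[0,T_0]$ and satisfy \eqref{B1} and \eqref{CL} there, uniformly in $\nu$.

\smallskip
\noindent$\diamond$ (Passage to the limit) The time derivatives are bounded in $H^{m-2}$. By the Arzel\`a--Ascoli theorem, along a sequence $\nu\to0$ the solutions converge weakly in $X^m$ for each $t$, and $h,u,\nabla u$ converge locally uniformly in $(x,t)$. The limit solves \eqref{ER2} and satisfies \eqref{B1} and \eqref{CL}. By the equations, $S_n(h,u)\in\cC([0,T_0];X^m)$ for every $n$. By \eqref{CL}, $S_n(h,u)\to(h,u)$ in $X^m$ as $n\to\infty$, uniformly on $[0,T_0]$. Hence $(h,u)\in\cC([0,T_0];X^m)$. \qed

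\end{document}
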